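# A proof without curvature computations of the biharmonic and r-harmonic orbit equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balado-Alves and Siffert computed the bitension field of the principal orbits of a diagonal cohomogeneity one metric. We obtain their formula by differentiating the tension field once, with the metric on the domain held fixed. Neither the rough Laplacian nor the ambient curvature is computed. We also derive their $r$-harmonic equation directly from the $r$-energy, for all $r$ at once, without the Euler–Lagrange formulas for polyharmonic maps.

## 1. Statements and background

### Setting

Let a compact Lie group $G$ act isometrically on a connected Riemannian manifold $(M^{n+1},g)$ with orbit space $[0,L]$. Let $H$ be the principal isotropy group along a unit-speed normal geodesic $\gamma$. Put $N=G/H$ and $o=eH$. The regular part of $M$ is
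$$
(0,L)\times N,\qquad g=ds^2+g_s,\qquad \gamma(s)=(s,o).
$$
The unit normal $T=\partial_s$ to the orbits satisfies $\nabla_TT=0$.

Fix a bi-invariant metric $Q$ on $G$, and let $\mathfrak n=\mathfrak h^\perp\cong T_oN$. Write $X^*$ for the action field of $X\in\mathfrak g$. Define $P_s:\mathfrak n\to\mathfrak n$ by $g_s(X,Y)=Q(P_sX,Y)$.

As in [1], we assume that $g$ is *diagonal*. This means that there is a $Q$-orthogonal $\operatorname{Ad}(H)$-invariant splitting $\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_\ell$ with
$$
P_s|_{\mathfrak n_i}=f_i(s)^2\operatorname{Id},\qquad f_i>0 .
$$
The summands need not be irreducible or inequivalent.

For a map $\phi$ into $M$, let $\tau(\phi)=\operatorname{tr}\nabla d\phi$ be its tension field. Let $\Delta=\nabla^*\nabla$ be the rough Laplacian on $\phi^*TM$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the Jacobi operator and the bitension field are
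$$
J_\phi V=-\Delta V+\operatorname{tr}R(V,d\phi)d\phi,\qquad \tau_2(\phi)=J_\phi\,\tau(\phi).
$$
For $r\ge2$, a map from a closed manifold is *$r$-harmonic* if it is a critical point of
$$
E_r(\phi)=\tfrac12\big(\tau(\phi),\Delta^{r-2}\tau(\phi)\big).
$$
Here $(\cdot,\cdot)$ is the $L^2$ product. Integration by parts shows that this agrees with the usual separate definitions for even and odd $r$.

### The theorems

Fix $t\in(0,L)$, and let $\iota:(N,g_t)\to M$ be the inclusion of the orbit $G\cdot\gamma(t)$. The main theorem of [1], on which its constructions rest, is the following.

**Theorem 1** ([1, Theorem 3.1]).
$$
\tau_2(\iota)=-\tfrac12\operatorname{tr}(P_t^{-1}P_t'')\,\tau(\iota).
$$

To state its extension to all orders, put
$$
A=P_t^{-1}P_t',\qquad B=P_t^{-1}P_t'',\qquad \alpha=-\tfrac12\operatorname{tr}A,\qquad \beta=\tfrac14\operatorname{tr}(A^2).
$$

**Theorem 2** ([1, Theorem 6.1]). *For $r\ge2$, the orbit $G\cdot\gamma(t)$ is $r$-harmonic if and only if it is minimal or*
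$$
\beta\operatorname{tr}B=\frac{(2-r)\alpha}{4}\operatorname{tr}(A^3-2AB).\tag{1}
$$

The alternative "minimal" is omitted from the statement in [1]. Section 4 shows that it is needed.

### Previous proofs

The proof of Theorem 1 in [1] evaluates the two terms of $\tau_2$ separately. It computes the normal and tangential parts of $\Delta T$, and it takes the curvature term from the formulas of Grove and Ziller [5]. The terms quadratic in $P'$ then cancel. One can instead start from Ou's equations for biharmonic hypersurfaces [9], but these also require the normal and tangential parts of $\operatorname{Ric}(T)$.

The proof of Theorem 2 in [1] needs a further curvature trace. This is substituted into Maeta's two Euler–Lagrange formulas [7], one for even $r$ and one for odd $r$. I know of no simpler earlier proof of either theorem in this generality.

For hyperspheres and Clifford tori in round spheres, Montaldo and Ratto [8] fixed the domain metric and moved the image through the parallel hypersurfaces; see also [2]. They handled all other variations either by Palais's principle of symmetric criticality or by Maeta's formulas. In the present generality, symmetric criticality alone does not reduce the problem to one variable. If $\operatorname{Ad}(H)$ fixes a nonzero vector of $\mathfrak n$, there are equivariant variations tangent to the orbit, and they need not be isometries.

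### What is new

The proofs are new; the theorems are due to [1]. We use the family of maps of [8], but we differentiate its *tension field* rather than its energy. This gives the whole vector $\tau_2$ in one step. It removes the Laplacian computation, the Grove–Ziller formulas and the cancellation between them.

For Theorem 2, the Hellmann–Feynman argument from eigenvalue perturbation theory replaces Maeta's formulas. Again no curvature is computed, and the parity of $r$ plays no role.

The ingredients are classical, and we include their short proofs. Identity (2) is the linearization of the tension field [4]. Step 1 below is a case of the criterion for homogeneous geodesics [6], and its bracket identity is also used in [1]. Formula (4) is analogous to the tension formula of [10].

## 2. Proof of Theorem 1

Let $c_1,\dots,c_n$ be geodesics in the domain of a map $\phi$, starting at one point, whose initial velocities form an orthonormal basis. At that point, by definition,
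$$
\tau(\phi)=\sum_j\nabla_u\partial_u(\phi\circ c_j),\qquad -\Delta V=\sum_j\nabla_u\nabla_u(V\circ c_j).
$$
Let $\phi_\varepsilon$ be a variation of $\phi$ with variation field $V$, and put $\sigma(u,\varepsilon)=\phi_\varepsilon(c_j(u))$. Commuting derivatives gives $\nabla_\varepsilon\nabla_u\partial_u\sigma=\nabla_u\nabla_uV+R(V,\partial_u\sigma)\partial_u\sigma$ at $\varepsilon=0$. Summing over $j$ gives the standard identity
$$
\nabla_\varepsilon\tau(\phi_\varepsilon)\big|_{\varepsilon=0}=J_\phi V.\tag{2}
$$

**Step 1: geodesics of the orbit.** Let $X\in\mathfrak n_i$ and $Y\in\mathfrak g$. Since $Y^*$ is Killing and $Q$ is bi-invariant, at $\gamma(s)$ we have
$$
Y^*|X^*|^2=2\langle[Y^*,X^*],X^*\rangle=2f_i(s)^2\,Q([X,Y],X)=0 .
$$
So the gradient of $|X^*|^2$ at $\gamma(s)$ is normal to the orbit. Since $X^*$ is Killing, the curve $u\mapsto\exp(uX)\gamma(s)$ has acceleration
$$
\nabla_{X^*}X^*=-\tfrac12\operatorname{grad}|X^*|^2=-\tfrac12Q(P_s'X,X)\,T.\tag{3}
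$$
This holds at $u=0$, and hence for all $u$ by invariance under $\exp(uX)$. In particular, $u\mapsto\exp(uX)o$ is a geodesic of $(N,g_s)$.

**Step 2: move the image and keep the domain metric.** Define
$$
\iota_s:(N,g_t)\to M,\qquad \iota_s(x)=(s,x),
$$
so that $\iota_t=\iota$. Choose a $g_t$-orthonormal basis $X_1,\dots,X_n$ of $\mathfrak n$ with each $X_j$ in one of the summands. Sum (3) over the geodesics $c_j(u)=\exp(uX_j)o$ to obtain
$$
\tau(\iota_s)=a(s)\,T,\qquad a(s):=-\tfrac12\operatorname{tr}(P_t^{-1}P_s').\tag{4}
$$
This holds at $o$, and hence everywhere by equivariance.

**Step 3: differentiate.** The family $\iota_s$ has variation field $T$, and $\nabla_TT=0$. So (2) and (4) give $J_\iota T=a'(t)T$. Since $a(t)$ is constant on $N$,
$$
\tau_2(\iota)=J_\iota\big(a(t)T\big)=a'(t)\,\tau(\iota)=-\tfrac12\operatorname{tr}(P_t^{-1}P_t'')\,\tau(\iota).\qquad\blacksquare
$$

## 3. Proof of Theorem 2

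Let $h_s$ be the invariant symmetric tensor on $N$ given at $o$ by $\sum_i f_i'(s)^2\,Q|_{\mathfrak n_i}$. Put
$$
b(s):=\operatorname{tr}_{g_t}h_s=\tfrac14\operatorname{tr}(P_t^{-1}P_s'P_s^{-1}P_s').
$$
Thus $a(t)=\alpha$ and $b(t)=\beta$.

Let $\phi_\varepsilon$ be any smooth variation of $\iota$, not necessarily equivariant, with variation field $V$. Write $\delta$ for the derivative at $\varepsilon=0$. We prove that
$$
\delta E_r=\tfrac12\,\big(a^2b^{\,r-2}\big)'(t)\;(V,T).\tag{5}
$$

If the orbit is minimal, then $\alpha=0$ and $\iota$ is a zero of the nonnegative functional $E_r$. So $\iota$ is $r$-harmonic, and both sides of (5) vanish. Assume from now on that $\alpha\ne0$. Then some $f_i'(t)$ is nonzero, so $\beta>0$.

**(a) $T$ is an eigensection of $\Delta$.** For $v,w$ tangent to an orbit, $\langle\nabla_vT,w\rangle=\frac12g_s'(v,w)$. Hence, for $X\in\mathfrak n_i$,
$$
\nabla_{X^*}T=\frac{f_i'(s)}{f_i(s)}\,X^*\tag{6}
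$$
at $\gamma(s)$, and by invariance along the curve $\exp(uX)\gamma(s)$. Differentiating along this curve and using (3) gives $\nabla_u\nabla_uT=-h_s(X,X)T$. Sum over the $c_j$ at $s=t$. As in [1], we get
$$
\Delta T=\beta T\quad\text{along }\iota .
$$

**(b) The variation of $(T,\Delta T)$.** Regard $T$ as a unit section along each $\phi_\varepsilon$. For small $\varepsilon$, write $\phi_\varepsilon(x)=(\rho_\varepsilon(x),\psi_\varepsilon(x))$, where $\rho_0=t$ and $\psi_0=\operatorname{id}_N$. By (6) and $\nabla_TT=0$,
$$
(T,\Delta T)=\int_N|\nabla^{\phi_\varepsilon}T|^2\,dV_{g_t}
=\int_N\sum_j h_{\rho_\varepsilon(x)}(d\psi_\varepsilon e_j,d\psi_\varepsilon e_j)\,dV_{g_t},
$$
where $(e_j)$ is a $g_t$-orthonormal basis at $x$. By the chain rule we may vary $\rho$ and $\psi$ separately. Since $\delta\rho=\langle V,T\rangle$, varying $\rho$ contributes $b'(t)(V,T)$.

Varying $\psi$ contributes nothing. Indeed, let $k$ be any invariant metric on $N$ that is diagonal for the given splitting. Step 1, applied to $ds^2+k$, shows that the $c_j$ are geodesics of $k$. So $\operatorname{id}:(N,g_t)\to(N,k)$ has zero tension at $o$, and hence everywhere. It is therefore a critical point of $\psi\mapsto\int_N\operatorname{tr}_{g_t}\psi^*k\,dV_{g_t}$. Apply this with $k=g_t+h_t$ and with $k=g_t$, and subtract. We conclude that
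$$
\delta(T,\Delta T)=b'(t)\,(V,T).\tag{7}
$$

**(c) The product rule.** Identify the bundles $\phi_\varepsilon^*TM$ by parallel transport in $\varepsilon$. Their Laplacians then form a smooth family of symmetric differential operators on one bundle, with a fixed $L^2$ product. Since $|T|=1$, we have $(\delta T,\Delta T)=\beta(\delta T,T)=0$. So (7) says that
$$
(T,(\delta\Delta)T)=b'(t)\,(V,T).
$$
By (2), the symmetry of $J_\iota$, and Theorem 1,
$$
(\delta\tau,\tau)=(J_\iota V,\tau)=(V,\tau_2(\iota))=\alpha\,a'(t)\,(V,T).
$$
Put $m=r-2$ and differentiate $E_r=\frac12(\tau,\Delta^m\tau)$. By symmetry, each undifferentiated $\Delta$ can be moved onto an undifferentiated $\tau=\alpha T$, where it acts as $\beta$. Therefore
$$
\begin{aligned}
\delta E_r&=\beta^m(\delta\tau,\tau)+\tfrac m2\,\alpha^2\beta^{m-1}\,(T,(\delta\Delta)T)\\
&=\tfrac12\,\alpha\beta^{m-1}\big(2\beta a'(t)+m\alpha b'(t)\big)\,(V,T).
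\end{aligned}
$$
This is (5).

Since $V=T$ is allowed, $\iota$ is $r$-harmonic exactly when $2\beta a'(t)+(r-2)\alpha b'(t)=0$. The definitions of $a$ and $b$ give
$$
2a'(t)=-\operatorname{tr}B,\qquad 4b'(t)=\operatorname{tr}(2AB-A^3).
$$
So this condition is (1). $\blacksquare$

## 4. The example in $\mathbb S^7$

This section is not needed for the proofs above. It justifies the wording of Theorem 2 and recovers the principal application of [1].

Let $\mathrm{SU}(3)$ act by conjugation on the unit sphere $\mathbb S^7$ in the traceless Hermitian $3\times3$ matrices. A normal geodesic is
$$
\gamma(s)=\sqrt{2/3}\,\operatorname{diag}\big(\cos s,\ \cos(s+\tfrac{2\pi}3),\ \cos(s+\tfrac{4\pi}3)\big),\qquad 0\le s\le\tfrac\pi3 .
$$
The differences of its eigenvalues are $\pm\sqrt2\sin\theta_j$, where $\theta_j=s+j\pi/3$ for $j=0,1,2$. After scaling $Q$, the operator $P_s$ therefore acts as $\sin^2\theta_j$ on the three root planes.

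**Minimal orbits need not satisfy (1).** At $t=\pi/6$ the numbers $\cot\theta_j$ are $\sqrt3,0,-\sqrt3$. Thus $\alpha=0$, $\beta=12$ and $\operatorname{tr}B=4\sum_j(\cot^2\theta_j-1)=12$. The orbit is minimal, and hence $r$-harmonic for every $r$, but (1) fails.

**Corollary** ([1, §4.2]). *Some smooth metric on $\mathbb S^7$ admits a homogeneous, non-minimal biharmonic hypersurface with three distinct principal curvatures.*

*Proof.* As in [1], use the Cheeger deformation [3], that is, the quotient metric on $(\mathbb S^7\times G)/G\cong\mathbb S^7$ with $G=\mathrm{SU}(3)$. It is smooth and invariant, keeps $ds^2$, and replaces $P_s$ by $P_s(\operatorname{Id}+P_s)^{-1}$. The new eigenvalues are $p(\theta_j)$, where, with $x=\sin^2\theta$,
$$
p(\theta)=\frac{x}{1+x},\qquad \frac{p''(\theta)}{p(\theta)}=\frac{4x^2-10x+2}{x(1+x)^2}.
$$
The sum $\sum_jp''(\theta_j)/p(\theta_j)$ tends to $+\infty$ as $s\to0$. At $s=\pi/6$ the values of $x$ are $\frac14,1,\frac14$, and every term is negative. So the sum vanishes at some $t\in(0,\pi/6)$. That orbit is biharmonic by Theorem 1.

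Its principal curvatures are $-\kappa(\theta_j)$, each of multiplicity two, where
$$
\kappa(\theta)=\frac{p'(\theta)}{2p(\theta)}=\frac{\cot\theta}{1+\sin^2\theta}.
$$
The function $\kappa$ is strictly decreasing on $(0,\pi/2]$ and satisfies $\kappa(\pi-\theta)=-\kappa(\theta)$. It is therefore strictly decreasing on $(0,\pi)$, so the three values are distinct. Finally, since $t<\pi/6$,
$$
\sum_j\kappa(\theta_j)=\big[\kappa(t)-\kappa(\tfrac\pi3-t)\big]+\kappa(t+\tfrac\pi3)>0 .
$$
Hence the orbit is not minimal. $\blacksquare$
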